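\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mn}{\medskip\noindent}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^{n-1}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Non-uniqueness in inverse semiclassical scattering]
{Non-uniqueness in Inverse Semiclassical Scattering\\ at Non-trapping Energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask whether semiclassical scattering data at a non-trapping energy determine the potential in the classically allowed region, and we show that in general they do not. Take any compactly supported potential on $\R^n$, $n\geq2$, which satisfies the virial condition and has a forbidden region. Uniformly close to it, and in an arbitrarily weak magnetic field, we construct any prescribed number of potentials which satisfy the virial condition and differ in the allowed region, while their scattering matrices are $O(e^{-c/h})$ apart on an interval of energies. Their classical scattering data are identical. We then show that in the plane, at a fixed energy, uniqueness fails to the same accuracy for short-range potentials with no magnetic field. Finally, we prove that the forbidden region is essential: if $n\geq3$ and $|A_j|^2<2(\lambda-V_j)$, the condition $\int_0^1\log\|S_1(\lambda,h)-S_2(\lambda,h)\|\,dh=-\infty$ implies uniqueness, whatever the classical dynamics.
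\end{abstract}

\section{Introduction}

This paper is concerned with the limits of inverse scattering in the semiclassical regime. We consider in $L^2(\R^n)$, $n\geq2$, the Schr\"odinger operator
\begin{equation}\label{eq:H}
H(h)=\frac12\bigl(hD-A(x)\bigr)^2+V(x),\qquad D=-i\nabla,\quad h>0.
\end{equation}
The potentials $A$ and $V$ are real, smooth and independent of $h$. Both have compact support, except in Theorem~\ref{thm:plane}, where $V$ is allowed a short-range tail. We write $H_0(h)=-\frac{h^2}2\Delta$, and $S(\lambda,h)$ for the scattering matrix of the pair $(H(h),H_0(h))$ at the energy $\lambda>0$. It is unitary on $L^2(\Sp)$, and $\|S_1-S_2\|$ always means the operator norm on this space.

\mn
The classical Hamiltonian is $p(x,\xi)=\frac12|\xi-A(x)|^2+V(x)$. At the energy $\lambda$, the squared speed of a particle is
\begin{equation}\label{eq:q}
q(x)=2\bigl(\lambda-V(x)\bigr).
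\end{equation}
The set $\{q>0\}$ is the classically allowed region, and $\{q\leq0\}$ is the forbidden region. The energy is non-trapping if all trajectories in $p^{-1}(\lambda)$ go to infinity in both time directions. The standard sufficient condition is that $x\cdot\xi$ increases along the flow. With $v=\xi-A$, its derivative is $|v|^2+v\cdot(A+(x\cdot\nabla)A)-x\cdot\nabla V$. We therefore say that $(A,V)$ satisfies the \emph{virial condition} at the energy $\lambda$ if
\begin{equation}\label{eq:virial}
q+\tfrac12\,x\cdot\nabla q>\sqrt q\;\bigl|A+(x\cdot\nabla)A\bigr|
\qquad\text{on }\{q\geq0\}.
\end{equation}
For $A=0$ this reads $2(\lambda-V)-x\cdot\nabla V>0$.

\mn
For $A=0$ and a non-trapping energy, Nicoleau \cite{N06} proved that
\begin{equation}\label{eq:direct}
(\lambda-V_1)_+=(\lambda-V_2)_+
\quad\Longrightarrow\quad
\|S_1(\lambda,h)-S_2(\lambda,h)\|=O(h^\infty).
\end{equation}
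The basic inverse problem is whether the converse holds. In \cite{N26}, he obtained a strong form of the converse when $n\geq3$, $A=0$, and the potentials are compactly supported, lie below $\lambda$ and satisfy \eqref{eq:virial}. In that case $\liminf_{h\to0}\|S_1-S_2\|<2$ already forces $V_1=V_2$. The same paper treats radial repulsive potentials with a forbidden core, and singles out the recovery of $V$ in the allowed region as the natural general problem.

\mn
The known results point to a positive answer. The scattering matrix quantizes the classical scattering map \cite{Alexandrova,Ingremeau}; see also \cite{CKSU}. This map determines the medium for simple systems, including magnetic ones \cite{DPSU,Jollivet,MunozThon}, and in the presence of a strictly convex foliation \cite{SUV,Zhou}. It was recently shown to determine every non-trapping Riemannian surface with strictly convex boundary \cite{Surfaces}. Stability at one high frequency under the virial condition is proved in \cite{WangLiao}. On the other side, the standard examples of non-uniqueness contain trapped trajectories. One can hide a well behind a barrier, or move a bump to its antipode on a round sphere with a small cap removed. We refer to \cite{Croke} for a survey of the classical problem.

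\mn
Our main result is that the converse of \eqref{eq:direct} is false for the operators \eqref{eq:H}, in every dimension. It fails under the virial condition, on an interval of energies, and with exponentially accurate data. The magnetic field is the same for all the operators, and it can be as weak as we like.

\begin{theorem}\label{thm:main}
Let $n\geq2$ and $\lambda>0$. Let $V_0\in C_c^\infty(\R^n)$ be such that $(0,V_0)$ satisfies \eqref{eq:virial} and
\begin{equation}\label{eq:forbidden}
\max V_0\geq\lambda.
\end{equation}
Fix an integer $J\geq2$ and $\varepsilon>0$. There is $A_*\in C_c^\infty(\R^n;\R^n)$, supported in a ball of radius $\varepsilon$, with the following property. For every $0<\delta\leq1$ there are $V_1,\dots,V_J\in C_c^\infty(\R^n)$, an interval $I$ centered at $\lambda$, and $c,h_0>0$ such that, with $A=\delta A_*$:
\begin{enumerate}[\rm(i)]
\item $|V_j-V_0|<\varepsilon$, and $(A,V_j)$ satisfies the virial condition at every energy in $I$;
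\item for $i\neq j$, the function $V_i-V_j$ is not zero, and its support lies in $\{V_i<\lambda\}\cap\{V_j<\lambda\}$;
\item every classical trajectory of $(A,V_i)$ with energy in $I$ coincides, for all large $|t|$, with a trajectory of $(A,V_j)$;
\item the scattering matrices satisfy
\begin{equation}\label{eq:main}
\|S_i(E,h)-S_j(E,h)\|\leq e^{-c/h},\qquad E\in I,\quad 0<h\leq h_0.
\end{equation}
\end{enumerate}
\end{theorem}

\mn
The set where the potentials differ is not hidden in any way. By (i) and (ii), every trajectory through it comes from infinity and returns there. Statement (iii) says that the classical scattering maps and travel times agree, so that scattering rigidity fails for non-trapping magnetic-potential systems. Statement (iv) shows that no term of the semiclassical expansion repairs this failure. It cannot be improved to an equality: for $n\geq3$ the exact scattering matrix at one value of $h$ determines $V$ \cite{EskinRalston}. We know of no earlier non-trapping example for which (ii) holds and the scattering matrices agree to all orders.

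\mn
We now describe the proof. Near the boundary of the forbidden region, the force is almost constant. We add a constant magnetic field orthogonal to it and, if $n\geq3$, a harmonic confinement in the remaining directions. In such crossed fields, all trajectories leaving a point refocus after one cyclotron period at a fixed translate of that point. This is the principle of the cycloidal mass spectrometer \cite{BleakneyHipple}. As on the sphere, a bump can then be moved to its image without changing the scattering. Unlike on the sphere, the trajectories drift away and nothing is trapped. That conjugate points allow cancellations is well known for the linearized problem \cite{SU,MSU}.

\mn
Two further steps are needed. First, we show that the refocusing is a symmetry of all \emph{local} solutions of the stationary equation, up to exponentially small errors. For this we integrate Mehler's kernel over one period in complex time. Second, we switch the magnetic field off without losing the virial condition. This is possible because, on the inner side, it can be done in the forbidden region.

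\mn
We next turn to $A=0$ in dimension two. There the converse of \eqref{eq:direct} fails for short-range potentials, for a simpler reason.

\begin{theorem}\label{thm:plane}
Let $n=2$, $A=0$, and identify $\R^2$ with $\mathbb C$. Let $V_1\in C_c^\infty(\R^2)$ satisfy \eqref{eq:virial} and $\max V_1\geq\lambda$, and let $m\geq1$ be an integer. For every sufficiently small $\varepsilon\in\mathbb C\setminus\{0\}$ there is a smooth potential $V_2$ satisfying \eqref{eq:virial}, with
\begin{equation}\label{eq:tail}
V_2(z)=\lambda\bigl(1-|1-m\varepsilon z^{-m-1}|^2\bigr)\qquad\text{for large }|z|,
\end{equation}
such that $\|S_1(\lambda,h)-S_2(\lambda,h)\|\leq e^{-c/h}$ for some $c>0$ and all small $h$.
\end{theorem}

\mn
The proof uses the conformal covariance of the Helmholtz equation, familiar from optical conformal mapping \cite{Leonhardt}. The forbidden region hides the pole of the conformal map.

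\mn
Both constructions need a forbidden region. Our last result shows that this is unavoidable. It follows from a classical argument of function theory, and it makes no assumption on the flow.

\begin{theorem}\label{thm:above}
Let $n\geq3$, and let $(A_j,V_j)$, $j=1,2$, be smooth and compactly supported, with
\begin{equation}\label{eq:above}
|A_j|^2<2(\lambda-V_j)\qquad\text{on }\R^n.
\end{equation}
If
\begin{equation}\label{eq:log}
\int_0^1\log\|S_1(\lambda,h)-S_2(\lambda,h)\|\,dh=-\infty,
\end{equation}
then $V_1=V_2$ and $dA_1=dA_2$. Condition \eqref{eq:above} holds whenever $V_j<\lambda$ and $(A_j,V_j)$ satisfies \eqref{eq:virial}.
\end{theorem}

\mn
The bound $e^{-c/h}$ implies \eqref{eq:log}. Theorems~\ref{thm:main} and~\ref{thm:above} thus give a dichotomy. Let $n\geq3$ and let $(0,V_0)$ satisfy the virial condition. Then exponentially accurate data determine the potential in the allowed region, for all compactly supported $(A,V)$ in some uniform neighborhood of $(0,V_0)$, \emph{if and only if} $\max V_0<\lambda$.

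\mn
One case is not settled here. We do not decide whether the converse of \eqref{eq:direct} holds for general non-trapping potentials when $A=0$ and $n\geq3$. Remark~\ref{rem:reversal} explains why our construction does not apply to it.

\mn
Section~\ref{sec:magnetic} contains the proof of Theorem~\ref{thm:main}. Short-range potentials in the plane are treated in Section~\ref{sec:plane}, and energies above the potential in Section~\ref{sec:above}. The computations with Mehler's kernel are collected in Appendix~\ref{app:kernel}.

\section{Compactly supported potentials in a magnetic field}\label{sec:magnetic}

\subsection{Comparison of scattering matrices}

We write $B_r$ for the open ball of radius $r$ centered at the origin. In this subsection $A$ has compact support. Near infinity, $V(r\theta)$ is $r^{-2}$ times a function of $(1/r,\theta)$ which is smooth up to $1/r=0$. This covers compact support and also \eqref{eq:tail}.

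\mn
Let $E>0$ and $k=\sqrt{2E}/h$. We say that $w$ has \emph{asymptotic data} $(g,b)$, where $g,b\in C^\infty(\Sp)$, if
\begin{equation}\label{eq:data}
w(r\theta)=r^{-\frac{n-1}2}\bigl(e^{-ikr}g(\theta)+e^{ikr}b(\theta)\bigr)+O\bigl(r^{-\frac{n+1}2}\bigr),
\end{equation}
and if this expansion can be differentiated once in $r$. We use the following standard facts \cite{Melrose}.

\mn
For each $g$, the equation $(H(h)-E)u=0$ has a unique solution $u=u[g]$ with data of the form $(g,b)$. The map $\mathsf S(E,h):g\mapsto b$ is the scattering matrix composed with the antipodal map and a constant of modulus one. In particular $\|\mathsf S_1-\mathsf S_2\|=\|S_1-S_2\|$. For $\phi\in C_c^\infty(\R^n)$, the function $R(E+i0)\phi$ has data of the form $(0,b)$, where $R$ is the resolvent of $H(h)$.

\mn
If $I$ is a compact interval of non-trapping energies and $\chi\in C_c^\infty(\R^n)$, then for small $h$
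\begin{equation}\label{eq:resolvent}
\|\chi R(E+i0)\chi\|_{L^2\to L^2}\leq Ch^{-1},\qquad E\in I;
\end{equation}
see \cite{RobertTamura}, and \cite{VasyZworski} for a version which includes magnetic terms.

\begin{lemma}\label{lem:compare}
Let $I$ be a compact interval of non-trapping energies and let $B$ be a ball. The following holds for $E\in I$ and small $h$, with $C$ independent of $E$ and $h$.
\begin{enumerate}[\rm(a)]
\item If $w$ has asymptotic data $(g,b)$ and $(H(h)-E)w=\phi\in C_c^\infty(B)$, then
\[
\|b-\mathsf S(E,h)g\|\leq Ch^{-1}\|\phi\|_{L^2}.
\]
\item If $V$ has compact support, then $\|u[g]\|_{L^2(B)}\leq Ch^{-(n-1)/2}\|g\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $v=R(E+i0)\phi$, with data $(0,b')$. Then $w-v=u[g]$, so that $b-\mathsf Sg=b'$. Green's formula on large balls and \eqref{eq:resolvent} give
\[
h\sqrt{2E}\,\|b'\|^2=2\Im\langle v,\phi\rangle\leq Ch^{-1}\|\phi\|_{L^2}^2.
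\]

(b) The free solution with incoming datum $g$ is $u_0(x)=c_nk^{(n-1)/2}\int e^{-ikx\cdot\omega}g(\omega)\,d\omega$. Hence $|u_0|+|h\nabla u_0|\leq Ch^{-(n-1)/2}\|g\|$. If $\chi\in C_c^\infty(\R^n)$ equals $1$ near the supports of $A$ and $V$, then
\[
u[g]=(1-\chi)u_0+R(E+i0)[H_0(h),\chi]u_0.
\]
The commutator contains a factor $h$, and we conclude by \eqref{eq:resolvent}.
\end{proof}

\subsection{Crossed electric and magnetic fields}

We write $y=(y_1,y_2,y')$ with $y'\in\R^{n-2}$; the variable $y'$ is absent if $n=2$. The semiclassical parameter of the model is denoted by $\hbar$. Set
\begin{equation}\label{eq:M}
a(y)=(-y_2,1,0,\dots,0),\qquad
M=\frac12(\hbar D-a)^2+\frac12|y'|^2-y_1-\frac12.
\end{equation}
Expanding the square, we find $M=\mathcal N-X$, where
\begin{equation}\label{eq:NX}
\mathcal N=\frac12(\hbar D_1+y_2)^2+\frac12(\hbar D_2)^2+\frac12\bigl(|\hbar D'|^2+|y'|^2\bigr),
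\qquad X=y_1+\hbar D_2.
\end{equation}
The operator $X$ commutes with $\hbar D_1+y_2$ and with $\hbar D_2$, hence with $\mathcal N$. It generates magnetic translations. We shall use
\begin{equation}\label{eq:T}
Tf(y)=e^{2\pi iX/\hbar}f(y)=e^{2\pi iy_1/\hbar}f(y+2\pi e_2).
\end{equation}
As an identity between differential expressions, we have for every function $W$
\begin{equation}\label{eq:intertwine}
T(M+W)=\bigl(M+W(\cdot+2\pi e_2)\bigr)T.
\end{equation}

\mn
Let $m(y,\eta)$ be the symbol of $M$. The symbol of $\mathcal N$ is a sum of harmonic oscillators of frequency one, so its flow is $2\pi$-periodic. Therefore the flow of $m$ at time $2\pi$ is the translation
\begin{equation}\label{eq:t}
\mathsf t(y,\eta)=(y-2\pi e_2,\ \eta+2\pi e_1).
\end{equation}
The quantum counterpart is $e^{-2\pi iM/\hbar}=(-1)^{n-1}T$. We need a local and stationary form of this identity. For $\mu\in\R$, put
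\begin{equation}\label{eq:zeta}
\zeta=(-1)^{n-1}e^{2\pi i\mu/\hbar}.
\end{equation}

\begin{proposition}\label{prop:period}
There are $\rho_0,C>0$, depending only on $n$, with the following property. Let $\rho\geq\rho_0$, $|\mu|\leq4$, $0<\hbar\leq1$ and $f\in C_c^\infty(B_{10\rho})$. If $y\in B_{10\rho}$ is at distance at least $\rho$ from $\supp(M-\mu)f$, then
\begin{equation}\label{eq:period}
|\zeta\,Tf(y)-f(y)|\leq Ce^{-1/\hbar}\,\|(M-\mu)f\|_{L^1}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\Gamma$ be the polygonal path $0\to-i\to2\pi-i\to2\pi$, without its two endpoints. In Lemma~\ref{lem:kernel} we construct, for $\Im\tau<0$, integral operators $U(\tau)$ with kernel $K(\tau,y,z)$ which play the role of $e^{-i\tau M/\hbar}$. Set
\[
G(\tau)=e^{i\tau\mu/\hbar}\,U(\tau)f(y).
\]
By parts (a)--(c) of that lemma, $G$ tends to $f(y)$ at the beginning of $\Gamma$ and to $\zeta Tf(y)$ at its end, and
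\begin{equation}\label{eq:Gprime}
G'(\tau)=-\frac i\hbar\,e^{i\tau\mu/\hbar}\int K(\tau,y,z)\,(M-\mu)f(z)\,dz.
\end{equation}
In this integral $|y|,|z|\leq10\rho$ and $|y-z|\geq\rho$. Let $\tau\in\Gamma$ and $s=-\Im\tau\in(0,1]$. By part (d),
\[
\frac1\hbar\bigl|e^{i\tau\mu/\hbar}K(\tau,y,z)\bigr|
\leq C(\hbar s)^{-1-n/2}\exp\Bigl(-\frac{c\rho^2-C(1+20\rho)-4}{\hbar s}\Bigr).
\]
We choose $\rho_0$ so that the numerator is at least $2$ for $\rho\geq\rho_0$. The right-hand side is then at most $C'e^{-1/(\hbar s)}\leq C'e^{-1/\hbar}$. Integrating \eqref{eq:Gprime} along $\Gamma$ gives \eqref{eq:period}.
\end{proof}

\subsection{Construction of the potentials}\label{subsec:construction}

Fix any nonzero real $W\in C_c^\infty(B_1)$ with $|\nabla W|\leq\frac12$, so that also $|W|\leq\frac12$. Set
\begin{equation}\label{eq:Wj}
W_j(y)=W(y+2\pi je_2),\qquad 1\leq j\leq J.
\end{equation}
These functions have disjoint supports. We fix $\rho\geq\rho_0$ such that
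\begin{equation}\label{eq:rho}
\rho\geq2\pi J+1,\qquad 2\pi\sqrt{20\rho+10}<\rho.
\end{equation}
In particular $\supp W_j\subset B_\rho$.

\begin{proposition}\label{prop:construction}
Under the assumptions of Theorem~\ref{thm:main}, there are $A_*$ and, for each $0<\delta\leq1$, potentials $V_1,\dots,V_J$ and an interval $I$, for which {\rm(i)} and {\rm(ii)} hold. Moreover, after a rotation, there are $x_0\in\R^n$ and $\ell,\kappa>0$ such that, in the coordinates $x=x_0+\ell y$, the potentials $V_j$ coincide outside $\{|y|<\rho\}$, and
\begin{equation}\label{eq:normalform}
H_j(h)-E=\kappa\,(M+W_j-\mu)\qquad\text{on }\{|y|<10\rho\}.
\end{equation}
Here $\hbar=h/(\ell\sqrt\kappa)$, and $\mu=3+(E-\lambda)/\kappa$ lies in $[2,4]$ for $E\in I$.
\end{proposition}

\begin{proof}
\textit{Step 1: Choice of a turning point.}
Let $q_0=2(\lambda-V_0)$. By \eqref{eq:forbidden}, the compact set $\Sigma=\{q_0=0\}$ is not empty. By \eqref{eq:virial}, $x\cdot\nabla q_0>0$ on $\Sigma$. We can thus choose $0<\alpha<\min(\varepsilon,\lambda/2)$ such that
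\begin{equation}\label{eq:layer}
x\cdot\nabla q_0>0\qquad\text{on }\{|q_0|\leq2\alpha\}.
\end{equation}
Let $x_0$ be a point of the smooth hypersurface $\Sigma$ at maximal distance from the origin. The normal at $x_0$ is radial. After a rotation, we therefore have $x_0=r_0e_1$ and $\nabla q_0(x_0)=2Fe_1$, with $r_0,F>0$. In the coordinates $x=x_0+\ell y$,
\begin{equation}\label{eq:blowup}
x\cdot\nabla_x=\Bigl(\frac{r_0}\ell\,e_1+y\Bigr)\cdot\nabla_y,
\qquad
\widehat q_0(y):=\frac{q_0(x)}{F\ell}\longrightarrow2y_1
\quad\text{in }C^1_{\rm loc}\text{ as }\ell\to0.
\end{equation}

\mn
\textit{Step 2: Insertion of the model.}
Let $\chi_0\in C_c^\infty((-2,2);[0,1])$ be equal to $1$ on $[-1,1]$. For $L\geq10\rho$, put
\[
\chi(y)=\chi_0\Bigl(\frac{y_1}L\Bigr)\,\chi_0\Bigl(\frac{|(y_2,y')|}{10\rho}\Bigr).
\]
Then $\chi=1$ on $B_{10\rho}$. We define
\begin{equation}\label{eq:insert}
\widehat q_j=(1-\chi)\,\widehat q_0+\chi\,\bigl(2y_1+7-|y'|^2\bigr)-2W_j,
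\qquad \widehat A=\chi\,a,
\end{equation}
and we return to the original variables by setting
\[
q_j(x)=F\ell\,\widehat q_j(y),\qquad A_*(x)=\sqrt{F\ell}\,\widehat A(y).
\]
Let $\Omega$ be the set of points $x$ for which $y\in\supp\chi$. Outside $\Omega$ we have $q_j=q_0$ and $A_*=0$. We claim that, for suitable $L$ and $\ell$,
\begin{equation}\label{eq:strongvirial}
\tfrac12\,x\cdot\nabla q_j-\sqrt{(q_j)_+}\,\bigl|A_*+(x\cdot\nabla)A_*\bigr|>0\qquad\text{on }\Omega.
\end{equation}

Fix $L$ and let $\ell\to0$. By \eqref{eq:blowup}, the left-hand side of \eqref{eq:strongvirial}, divided by $Fr_0$, converges uniformly for $y\in\supp\chi$ to
\begin{equation}\label{eq:limit}
\tfrac12\,\partial_1Q_j-\sqrt{(Q_j)_+}\,|\partial_1\widehat A|,
\qquad Q_j=2y_1+\chi\,(7-|y'|^2)-2W_j.
\end{equation}
Neither $a$ nor $7-|y'|^2$ depends on $y_1$. Hence, on $\supp\chi$, with a constant $C_\rho$ independent of $L$,
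\[
\tfrac12\,\partial_1Q_j\geq\tfrac12-\frac{C_\rho}L,\qquad
Q_j\leq4L+8,\qquad
|\partial_1\widehat A|\leq\frac{C_\rho}L.
\]
Thus \eqref{eq:limit} is at least $\frac14$ if $L$ is large. We fix such an $L$, and then take $\ell$ so small that \eqref{eq:strongvirial} holds. On $\Omega$, the functions $q_0$ and $q_j$ are $O(\ell)$. Decreasing $\ell$, we may also assume that $|q_0|,|q_j|<\alpha$ on $\Omega$, and that $\Omega$ lies in a ball of radius $\varepsilon$. This fixes $A_*$.

\mn
\textit{Step 3: Weakening of the magnetic field.}
Let $0<\delta\leq1$. Choose a smooth function $\Theta$ on $\R$ such that
\[
\Theta'>0,\qquad \Theta(s)=\delta^2s\ \text{ for }|s|\leq\alpha,\qquad \Theta(s)=s\ \text{ for }|s|\geq2\alpha.
\]
We set
\begin{equation}\label{eq:Vj}
A=\delta A_*,\qquad V_j=\lambda-\tfrac12\,\Theta(q_j).
\end{equation}
Then $V_j$ has compact support and $|V_j-V_0|\leq\alpha<\varepsilon$.

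We check the virial condition at the energy $\lambda$. On $\Omega$ we have $\Theta(q_j)=\delta^2q_j$, and the condition follows from \eqref{eq:strongvirial} multiplied by $\delta^2$. Outside $\Omega$ we have $A=0$, and $\Theta(q_j)=\Theta(q_0)$ has the sign of $q_0$. Where $0\leq q_0\leq2\alpha$, the condition follows from \eqref{eq:layer} and $\Theta'>0$. Where $q_0\geq2\alpha$, it is the assumption on $V_0$. By compactness, it remains true for all energies in a small compact interval $I$ centered at $\lambda$. This proves (i).

\mn
Put $\kappa=\delta^2F\ell$, and shrink $I$ so that $|E-\lambda|\leq\kappa$ on $I$. For $|y|<10\rho$,
\[
A=\sqrt\kappa\,a(y),\qquad
V_j-\lambda=\kappa\Bigl(\tfrac12|y'|^2-y_1-\tfrac72+W_j(y)\Bigr),\qquad
hD_x=\sqrt\kappa\,\hbar D_y.
\]
Comparing with \eqref{eq:M}, we obtain \eqref{eq:normalform}. Finally, $V_i-V_j=\kappa(W_i-W_j)$. On the support of any $W_i$ we have $|y_1|,|y'|\leq1$, so that $V_j-\lambda\leq-\frac32\kappa$ there for every $j$. This proves (ii).
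\end{proof}

\subsection{From the model to the scattering data}

We now prove statements (iii) and (iv) of Theorem~\ref{thm:main}. It is enough to compare the indices $j$ and $j+1$. We work in the coordinates $y$, and all balls below refer to these coordinates.

\begin{proof}[Proof of {\rm(iii)}]
We put $\xi=\sqrt\kappa\,\eta$ and rescale time by a constant factor. Over $B_{10\rho}$, the trajectories of $(A,V_j)$ at the energy $E\in I$ are then those of $m+W_j$ at the energy $\mu$. Their speed satisfies
\[
|\dot y|^2=2\mu+1+2y_1-|y'|^2-2W_j\leq20\rho+10.
\]
By \eqref{eq:rho}, they travel a distance less than $\rho$ in time $2\pi$. Given a trajectory $\gamma(t)=(y(t),\eta(t))$ of $(A,V_j)$, we set
\[
\widetilde\gamma(t)=
\begin{cases}
\mathsf t\bigl(\gamma(t-2\pi)\bigr)&\text{if }|y(t)|<7\rho,\\
\gamma(t)&\text{if }|y(t)|>3\rho.
\end{cases}
\]
Suppose that $3\rho<|y(t)|<7\rho$. During $[t-2\pi,t]$ the trajectory stays in $B_{8\rho}\setminus B_{2\rho}$, where it follows the flow of $m$. So the two definitions agree by \eqref{eq:t}.

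Since $(m+W_{j+1})\circ\mathsf t=m+W_j$, the first formula gives a trajectory of $(A,V_{j+1})$. So does the second, because $V_j=V_{j+1}$ outside $B_\rho$. The energy is non-trapping, hence $\widetilde\gamma(t)=\gamma(t)$ for large $|t|$. The same argument with $\mathsf t^{-1}(\gamma(t+2\pi))$ passes from $j+1$ to $j$.
\end{proof}

\begin{proof}[Proof of {\rm(iv)}]
Let $E\in I$ and $g\in C^\infty(\Sp)$ with $\|g\|=1$. Let $u$ be the solution of $(H_j(h)-E)u=0$ with asymptotic data $(g,\mathsf S_jg)$. We shall modify $u$ near the bump so as to obtain an approximate solution for $H_{j+1}(h)$. The constants below do not depend on $E$, $g$ or $h$.

\mn
\textit{Step 1: Symmetry on an annulus.}
By \eqref{eq:normalform} and \eqref{eq:intertwine},
\begin{equation}\label{eq:twosolutions}
(M+W_j-\mu)u=0\ \text{ in }B_{10\rho},\qquad
(M+W_{j+1}-\mu)Tu=0\ \text{ in }B_{9\rho}.
\end{equation}
Take $\psi\in C_c^\infty(B_{9\rho})$ equal to $1$ on $B_{8\rho}$, and let $f=\psi u$. Then
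\[
(M-\mu)f=-W_ju+[M,\psi]u
\]
is supported in $B_\rho\cup\{|y|\geq8\rho\}$. Its $L^1$ norm is at most $C\|u\|_{L^2(B_{10\rho})}$, by the interior estimate for $\hbar\nabla u$. By Lemma~\ref{lem:compare}(b), this is $O(h^{-(n-1)/2})$.

Let $\mathcal A=\{2\rho<|y|<7\rho\}$. On $\mathcal A$ we have $f=u$ and $Tf=Tu$, since $\rho>2\pi$. Proposition~\ref{prop:period} therefore shows that $d=\zeta Tu-u$ satisfies
\begin{equation}\label{eq:d}
\sup_{\mathcal A}|d|\leq Ch^{-(n-1)/2}e^{-1/\hbar}.
\end{equation}

\mn
\textit{Step 2: Gluing.}
Take $\psi_1\in C_c^\infty(B_{5\rho})$ equal to $1$ on $B_{4\rho}$, and set
\[
w=u+\psi_1d.
\]
On $B_{4\rho}$ we have $w=\zeta Tu$, and outside $B_{5\rho}$ we have $w=u$. In both regions $(H_{j+1}(h)-E)w=0$. On $\mathcal A$ the bumps vanish, so $(M-\mu)u=(M-\mu)d=0$ there by \eqref{eq:twosolutions}. It follows that
\[
(H_{j+1}(h)-E)w=\phi:=\kappa\,[M,\psi_1]d.
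\]
The coefficients of the commutator are supported in a compact subset of $\mathcal A$. By the interior estimate for $\hbar\nabla d$ and by \eqref{eq:d},
\[
\|\phi\|_{L^2}\leq Ch^{-(n-1)/2}e^{-1/\hbar}.
\]

\mn
\textit{Step 3: Estimate of the operator norm.}
The function $w$ has the same asymptotic data $(g,\mathsf S_jg)$ as $u$. Lemma~\ref{lem:compare}(a), applied to $H_{j+1}(h)$, gives
\[
\|\mathsf S_jg-\mathsf S_{j+1}g\|\leq Ch^{-(n+1)/2}e^{-\ell\sqrt\kappa/h}.
\]
Smooth functions $g$ are dense. Summing over $j$, we obtain \eqref{eq:main} with $c=\ell\sqrt\kappa/2$ for small $h$. This completes the proof of Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}\label{rem:reversal}
The magnetic field serves to break time reversal. Suppose that $A=0$, and that all trajectories leaving a point $x$ refocus at $x^*$ after a fixed time, arriving in all directions. Reversing them shows that all trajectories leaving $x^*$ refocus at $x$. They are then trapped. In crossed fields, the trajectories leaving $x^*$ refocus at the next translate instead.
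\end{remark}

\section{Short-range potentials in the plane}\label{sec:plane}

We prove Theorem~\ref{thm:plane}. Let $q_1=2(\lambda-V_1)$. We first observe that $q_1(0)<0$. Otherwise \eqref{eq:virial} at the origin gives $q_1(0)>0$. Since $q_1$ has a zero, some ray from the origin contains a first zero. There $x\cdot\nabla q_1\leq0$, which contradicts \eqref{eq:virial}.

\mn
Choose $r_0>0$ such that $q_1<0$ on $\overline{B_{3r_0}}$. Let $\psi$ be smooth, vanish near $0$, and be equal to $1$ for $|z|\geq r_0/2$. For small $\varepsilon$, the map
\begin{equation}\label{eq:Psi}
\Psi(z)=z+\varepsilon\,\psi(z)\,z^{-m}
\end{equation}
is a diffeomorphism of $\mathbb C$. It is holomorphic for $|z|>r_0/2$, and $\Psi(B_{r_0})\subset B_{2r_0}$. We define
\begin{equation}\label{eq:q2}
q_2=(\det d\Psi)\;q_1\circ\Psi,\qquad V_2=\lambda-\tfrac12q_2.
\end{equation}
For large $|z|$ we have $q_2=2\lambda|\Psi'|^2$, which is \eqref{eq:tail}. As $\varepsilon\to0$, the functions $q_2$ and $x\cdot\nabla q_2$ converge uniformly on $\R^2$ to $q_1$ and $x\cdot\nabla q_1$. Hence $V_2$ satisfies \eqref{eq:virial} for small $\varepsilon$, and $\lambda$ is non-trapping for it.

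\mn
Let $u$ solve $(H_1(h)-\lambda)u=0$ with asymptotic data $(g,\mathsf S_1g)$, where $\|g\|=1$, and put $w=u\circ\Psi$. Since $\Psi(z)=z+O(|z|^{-1})$ and $\Psi'(z)=1+O(|z|^{-2})$, the function $w$ has the same asymptotic data as $u$. Where $\Psi$ is holomorphic,
\[
(h^2\Delta+q_2)w=|\Psi'|^2\,\bigl((h^2\Delta+q_1)u\bigr)\circ\Psi=0.
\]
So $\phi=(H_2(h)-\lambda)w$ is supported in $B_{r_0}$.

\mn
The ball $\overline{B_{3r_0}}$ lies in $\{V_1>\lambda\}$. By the semiclassical Agmon and elliptic estimates \cite[Section~7.1]{Zworski}, there is $c>0$ such that
\[
\|\phi\|_{L^2}\leq C\sum_{|\beta|\leq2}\|(hD)^\beta u\|_{L^2(B_{2r_0})}
\leq Ce^{-2c/h}\|u\|_{L^2(B_{3r_0})}.
\]
We apply Lemma~\ref{lem:compare}(b) to $H_1(h)$ and Lemma~\ref{lem:compare}(a) to $H_2(h)$. This yields $\|\mathsf S_1g-\mathsf S_2g\|\leq Ch^{-3/2}e^{-2c/h}$, and the theorem follows. \qed

\section{Energies above the potential}\label{sec:above}

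We prove Theorem~\ref{thm:above}, starting with its last assertion. Suppose that $q>0$ on $\R^n$. Dividing \eqref{eq:virial} by $\sqrt q$, we get along each ray from the origin
\[
\partial_r\bigl(r\sqrt q\bigr)>|\partial_r(rA)|.
\]
Integration from $r=0$ gives $|A|<\sqrt q$ for $x\neq0$. At $x=0$ this inequality is \eqref{eq:virial} itself. Thus \eqref{eq:above} holds.

\mn
\textit{Step 1: Continuation in the frequency.}
We drop the index $j$, and we now write $k=1/h$. Set
\[
Q(k)=(D-kA)^2-k^2q=-\Delta-2\lambda k^2+\mathcal B(k),
\]
where
\[
\mathcal B(k)=-k(A\cdot D+D\cdot A)+k^2(|A|^2+2V).
\]
For $k>0$ we have $Q(k)=2k^2(H(1/k)-\lambda)$. For $\Im k>0$ and $u\in H^1(\R^n)$,
\[
-\Im\bigl(k^{-1}\langle Q(k)u,u\rangle\bigr)
=\Im k\,\Bigl(|k|^{-2}\|\nabla u\|^2+\int(q-|A|^2)|u|^2\,dx\Bigr).
\]
By \eqref{eq:above} and the Lax--Milgram lemma, $Q(k)$ is invertible. Its inverse is holomorphic in $k$, and
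\begin{equation}\label{eq:Qinv}
\|Q(k)^{-1}\|_{L^2\to H^1}\leq C/\Im k,\qquad |k|\geq1,\quad\Im k>0.
\end{equation}

Let $\chi\in C_c^\infty(\R^n)$ be equal to $1$ near the supports of $A$ and $V$, and let $R_0(k)=(-\Delta-2\lambda k^2)^{-1}$. The operator $\mathcal B(k)R_0(k)\chi$ is compact and continues holomorphically across $(0,\infty)$. For $k>0$, the operator $I+\mathcal B(k)R_0(k)\chi$ is injective by Rellich's theorem and unique continuation, hence invertible. Therefore
\[
\chi Q(k)^{-1}\chi=\chi R_0(k)\bigl(I+\mathcal B(k)R_0(k)\chi\bigr)^{-1}\chi
\]
continues holomorphically across $(0,\infty)$. There it equals $(2k^2)^{-1}\chi R(\lambda+i0)\chi$.

\mn
Take real $g,g'\in C^\infty(\Sp)$ of norm one, and let $e_k[g](x)=\int e^{i\sqrt{2\lambda}\,kx\cdot\omega}g(\omega)\,d\omega$. For $k>0$, the stationary formula for the scattering matrix reads
\[
\bigl\langle(S(\lambda,1/k)-I)g,g'\bigr\rangle
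=c_{n,\lambda}\,k^{n-2}\int\bigl(\mathcal B(k)-\mathcal B(k)Q(k)^{-1}\mathcal B(k)\bigr)e_k[g]\cdot e_{-k}[g']\,dx.
\]
The integral is holomorphic for $\Im k>0$, and it is replaced by its complex conjugate under $k\mapsto-\bar k$. It follows that
\[
\varphi(k)=\bigl\langle(S_1(\lambda,1/k)-S_2(\lambda,1/k))g,g'\bigr\rangle
\]
extends holomorphically to a neighborhood of $\{\Im k\geq0\}\setminus\{0\}$, and that $|\varphi|\leq2$ on $\R\setminus\{0\}$. By \eqref{eq:Qinv},
\begin{equation}\label{eq:growth}
|\varphi(k)|\leq C|k|^Ce^{C\Im k}\bigl(1+1/\Im k\bigr),\qquad|k|\geq1,\quad\Im k>0.
\end{equation}

\mn
\textit{Step 2: The logarithmic integral.}
The function $\log^+|\varphi/2|$ vanishes on the real axis. Extended by zero to the lower half-plane, it is subharmonic for $|k|>1$. We apply the mean value inequality on discs of radius one. Since $\log|\Im k|$ is locally integrable, \eqref{eq:growth} gives
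\[
\log^+|\varphi(k)|\leq C(\log|k|+\Im k),\qquad|k|\geq3,\quad\Im k\geq0.
\]
Hence $k^{-N}e^{iNk}\varphi(k)$ is bounded on $\{\Im k>0,\ |k|>3\}$ for a large integer $N$. The map $k\mapsto k+9/k$ sends this domain conformally onto the upper half-plane.

A nonzero bounded holomorphic function in the half-plane has a logarithm which is integrable on $\R$ against $(1+t^2)^{-1}dt$ \cite[Chapter~III]{Koosis}. If $\varphi\not\equiv0$, we deduce that $\int_4^\infty k^{-2}\log|\varphi(k)|\,dk>-\infty$. The integral over $[1,4]$ is finite as well, since $\varphi$ is analytic there. But
\[
\int_1^\infty\frac{\log|\varphi(k)|}{k^2}\,dk\leq\int_0^1\log\|S_1(\lambda,h)-S_2(\lambda,h)\|\,dh=-\infty.
\]
Thus $\varphi\equiv0$. As $g$ and $g'$ are arbitrary, $S_1(\lambda,h)=S_2(\lambda,h)$ for all $h>0$.

\mn
By the theorem of Eskin and Ralston \cite{EskinRalston}, in dimension $n\geq3$ the scattering amplitude at one energy determines $V$ and $dA$ for smooth, exponentially decaying potentials. Applying it at $h=1$ finishes the proof. \qed

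\appendix
\section{Computations with Mehler's kernel}\label{app:kernel}

The operator $\mathcal N$ in \eqref{eq:NX} is the sum of a Landau Hamiltonian and of a harmonic oscillator. For $\Im\tau<0$, Mehler's formula (see for instance \cite{AHS}) gives the kernel of $e^{-i\tau\mathcal N/\hbar}$ as
\[
K_0(\tau,y,z)=b(\tau)\exp\frac i\hbar\Bigl(\frac14\cot\frac\tau2\,(y-z)^2-\frac14\tan\frac\tau2\,|y'+z'|^2-\frac12(y_1-z_1)(y_2+z_2)\Bigr),
\]
where $(\cdot)^2$ is the bilinear square and
\[
b(\tau)=\Bigl(4\pi i\hbar\sin\frac\tau2\Bigr)^{-1}(2\pi i\hbar\sin\tau)^{-(n-2)/2}.
\]
The branch is the one which is positive on the negative imaginary axis. The kernel is entire in $y_2$. We may thus define
\[
K(\tau,y,z)=e^{i\tau y_1/\hbar}K_0(\tau,y+\tau e_2,z)=b(\tau)\,e^{i\Phi(\tau,y,z)/\hbar},
\]
with
\begin{equation}\label{eq:Phi}
\Phi=\frac14\cot\frac\tau2\,(y-z+\tau e_2)^2-\frac14\tan\frac\tau2\,|y'+z'|^2+\frac\tau2(y_1+z_1)-\frac12(y_1-z_1)(y_2+z_2).
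\end{equation}
For $f\in C_c^\infty(\R^n)$, we set $U(\tau)f(y)=\int K(\tau,y,z)f(z)\,dz$.

\begin{lemma}\label{lem:kernel}
Let $f\in C_c^\infty(\R^n)$ and $y\in\R^n$.
\begin{enumerate}[\rm(a)]
\item $U(\tau)f(y)$ is holomorphic for $\Im\tau<0$, and $i\hbar\,\partial_\tau U(\tau)f=U(\tau)Mf$.
\item $U(\tau+2\pi)f=(-1)^{n-1}TU(\tau)f$.
\item $U(-is)f(y)\to f(y)$ as $s\downarrow0$.
\item There are $c,C>0$, depending only on $n$, such that for $\tau\in\Gamma$ and $s=-\Im\tau$,
\[
|K(\tau,y,z)|\leq C(\hbar s)^{-n/2}\exp\Bigl(-\frac{c|y-z|^2-C(1+|y|+|z|)}{\hbar s}\Bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $w(\tau,\cdot)=e^{-i\tau\mathcal N/\hbar}f$, so that $U(\tau)f(y)=e^{i\tau y_1/\hbar}w(\tau,y+\tau e_2)$. Differentiating, we get
\[
i\hbar\,\partial_\tau U(\tau)f(y)=e^{i\tau y_1/\hbar}\bigl((\mathcal N-X)w\bigr)(\tau,y+\tau e_2).
\]
The group generated by $X$ commutes with $\mathcal N$. Hence $(\mathcal N-X)w=e^{-i\tau\mathcal N/\hbar}Mf$ at real points, and for complex $y_2$ by analyticity.

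\mn
(b) For $\Im\tau<0$ we have $2i\sin\tau=e^{i\tau}(1-e^{-2i\tau})$ with $|e^{-2i\tau}|<1$. So $(i\sin\tau)^{1/2}$ changes sign under $\tau\mapsto\tau+2\pi$, as does $\sin(\tau/2)$. Thus $K_0(\tau+2\pi,y,z)=(-1)^{n-1}K_0(\tau,y,z)$, which gives (b).

\mn
(c) By \eqref{eq:Phi},
\[
K(-is,y,z)=b(-is)\exp\Bigl(-\frac{\coth(s/2)}{4\hbar}\,|y-z|^2\Bigr)\,\beta(s,y,z),
\]
where $\beta$ is continuous up to $s=0$ and $\beta(0,y,y)=1$. Since $b(-is)\sim(2\pi\hbar s)^{-n/2}$ and $\coth(s/2)\sim2/s$, this is an approximate identity.

\mn
(d) For $\tau=\sigma-is$,
\[
\cot\frac\tau2=\frac{\sin\sigma+i\sinh s}{\cosh s-\cos\sigma},\qquad
\tan\frac\tau2=\frac{\sin\sigma-i\sinh s}{\cosh s+\cos\sigma}.
\]
On $\Gamma$, either $s=1$, or $\sigma\in\{0,2\pi\}$ and $0<s\leq1$. In both cases $|\tau|\leq7$ and
\[
\Im\cot\frac\tau2\geq\frac cs,\qquad
\Bigl|\cot\frac\tau2\Bigr|\leq\frac Cs,\qquad
\Im\tan\frac\tau2<0,\qquad
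|b(\tau)|\leq C(\hbar s)^{-n/2}.
\]
The last term of \eqref{eq:Phi} is real, and the second one has non-negative imaginary part. Therefore
\[
\Im\Phi\geq\frac1{4s}\Bigl(c|y-z|^2-C\bigl(14|y-z|+49\bigr)\Bigr)-\frac s2\,|y_1+z_1|.
\]
Since $s\leq1/s$, this proves (d).
\end{proof}

\end{document}
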